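\documentclass[11pt]{amsart}
\usepackage[top=3cm, bottom=3cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\textbf{Remark}}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title[Convergence to random MHS equilibria]{A direct proof of the convergence to random MHS equilibria in the non-resistive limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abe, Jeong, Pasqualotto, and Sato proved that statistically stationary solutions of the randomly forced resistive magnetic relaxation equations on $\T^d$, $d\geq 2$, converge to a random magnetohydrostatic (MHS) equilibrium as the resistivity $\kappa$ tends to zero. We give a short, self-contained proof. The energy identity shows that on a bounded time interval a stationary solution stays within mean $L^2$-distance $O(\kappa^{1/4})$ of its initial value. Only the initial values then have to converge, and no compactness in time is needed. The convergence obtained is locally uniform in time in $L^2$, rather than in $H^{-\varepsilon}$. We also give a short proof that the limit measure is infinite dimensional for $d=2$.
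\end{abstract}

\maketitle

\section{Introduction}

\subsection{Relaxation to MHS equilibria}

A magnetohydrostatic (MHS) equilibrium on the torus $\T^d=\R^d/2\pi\mathbb{Z}^d$ is a solution of
\begin{equation}\label{MHS}
B\cdot\nabla B=\nabla p,\qquad \nabla\cdot B=0.
\end{equation}
Moffatt \cite{Mof85} proposed to find such fields by letting a magnetic field be transported by a flow that dissipates its energy. For the magnetic relaxation equations (MRE) with strong enough hyper-viscosity, Beekie, Friedlander, and Vicol \cite{BFV22} proved that solutions are global and that the velocity tends to zero. This does not imply convergence of the magnetic field. Equilibria have been obtained as long-time limits for a Voigt regularization of MHD \cite{CP23} and along special families of solutions to non-resistive MHD \cite{CL26}. For the well-posedness of the deterministic resistive MRE, see \cite{MRR14}, \cite{KK23}.

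Abe, Jeong, Pasqualotto, and Sato \cite{AJPS25} took a probabilistic route, modeled on Kuksin's fluctuation-dissipation method \cite{Kuk04}, \cite{KS12}. For $\kappa>0$ and $\gamma>d/2$, they studied the system
\begin{equation}\label{MRE}
\begin{aligned}
\partial_t B+u\cdot\nabla B-B\cdot\nabla u&=\kappa\Delta B+\sqrt{\kappa}\,\partial_t\zeta,\\
(-\Delta)^{\gamma}u+\nabla p&=B\cdot\nabla B,\\
\nabla\cdot u=\nabla\cdot B&=0,
\end{aligned}
\end{equation}
where $u$ and $B$ have mean zero. The phase space $H$ consists of the mean-zero divergence-free fields in $L^2(\T^d)$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. We write $V=H\cap H^1(\T^d)$. The noise and its intensities are
\[
\zeta(t)=\sum_{j=1}^\infty b_j\beta_j(t)e_j,\qquad \sC_s=\sum_{j=1}^\infty\lambda_j^sb_j^2,
\]
where the $\beta_j$ are independent Brownian motions and $\{e_j\}$ is an orthonormal basis of $H$ with $-\Delta e_j=\lambda_je_j$, $\lambda_j\geq1$. As in \cite{AJPS25}, $\sC_0$ is finite throughout. A solution is \emph{statistically stationary} if its law $\mathcal{D}(B(t))$ does not depend on $t$.

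\subsection{The statement of the results}

\subsubsection{Convergence of stationary solutions}

Our purpose is to give a simple proof of the main theorem of \cite{AJPS25}, in the following form.

\begin{thm}[Convergence to a random equilibrium]\label{thm:main}
Let $d\geq2$, $\gamma>d/2$, and $0<\sC_0<\infty$.
\begin{itemize}
\item[(i)] For every $\kappa>0$, the system \eqref{MRE} has an invariant measure, and each invariant measure is concentrated on $V$.
\item[(ii)] Choose any invariant measures $\mu_\kappa$. Every sequence of resistivities tending to zero has a subsequence $\{\kappa_n\}$ with the following property. On some probability space there are statistically stationary solutions $B_{\kappa_n}$ with $\mathcal{D}(B_{\kappa_n}(t))=\mu_{\kappa_n}$ and a time-independent $V$-valued random variable $B$, with law $\mu_0$, such that for every $\varepsilon>0$ we have $\mu_{\kappa_n}\to\mu_0$ weakly on $H^{1-\varepsilon}(\T^d)$ and
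\begin{equation}\label{conv}
B_{\kappa_n}\to B\quad\text{in}\ C([0,\infty);H)\cap L^2_{\mathrm{loc}}([0,\infty);H^{1-\varepsilon}(\T^d)),\quad\text{a.s.}
\end{equation}
Almost surely, $B$ solves \eqref{MHS} with some $p\in W^{1,1}(\T^d)$.
\end{itemize}
\end{thm}

Convergence in $C([0,\infty);H)$ means uniform convergence on bounded intervals. Theorem 1.1 of \cite{AJPS25} has $C([0,\infty);H^{-\varepsilon})$ in this place, so it is contained in Theorem \ref{thm:main}.

\subsubsection{The limit measure}

We also recover the identities of \cite[Remark 1.2]{AJPS25} and the second main result \cite[Theorem 1.3]{AJPS25}. For $d=3$, put $\mathcal{C}_{-1/2}=\sum_jb_j^2(\curl^{-1}e_j,e_j)$. This equals $\sum_jb_j^2/\tau_j$ for a basis with $\nabla\times e_j=\tau_je_j$.

\begin{thm}[Balance relations and infinite dimensionality]\label{thm:limit}
Let $B$ and $\mu_0$ be as in Theorem \ref{thm:main}.
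\begin{itemize}
\item[(i)] If $d=2$, then $\E\|B\|^2=\sC_{-1}/2$ and $B\neq0$ a.s. If $d=3$, then $\E(\nabla\times B,B)=\mathcal{C}_{-1/2}/2$.
\item[(ii)] If $d=2$ and $b_j\neq0$ for all $j$, then every subset of $V$ of finite Hausdorff dimension is $\mu_0$-null. In particular, $B$ has infinitely many non-zero Fourier modes a.s.
\end{itemize}
\end{thm}

\subsection{The outline of the proof}

The paper is organized as follows:
\begin{itemize}
\item[\S 2] Path-wise well-posedness
\item[\S 3] Invariant measures
\item[\S 4] The non-resistive limit (Theorem \ref{thm:main})
\item[\S 5] Conserved quantities under the limit measure (Theorem \ref{thm:limit})
\end{itemize}

\subsubsection{The non-resistive limit}

The only earlier proof of Theorem \ref{thm:main} known to us is that of \cite{AJPS25}. It shows that the laws of whole trajectories are tight, by means of an exponential moment bound, a sum of three Bochner spaces, and the Lions--Aubin--Simon theorem. It then applies Skorokhod's theorem to trajectories, checks that the new processes are solutions, and finally finds that the limit is independent of time.

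We prove time independence first, and the other steps become unnecessary. The energy balance gives $u_\kappa=O(\sqrt\kappa)$, so the right-hand side of the equation for $\partial_tB_\kappa$ is small. Hence $w(t)=B_\kappa(t)-B_\kappa(0)$ is $O(\sqrt\kappa)$ in $H^{-1}$. Moreover,
\begin{equation}\label{key}
\|w(t)\|^2=\big(\|B_\kappa(t)\|^2-\|B_\kappa(0)\|^2\big)-2(w(t),B_\kappa(0)).
\end{equation}
The first term is at most $O(\sqrt\kappa)$ by the energy identity. The second is $O(\sqrt\kappa)$ because $B_\kappa(0)$ is bounded in $H^1$ in the mean. It is therefore enough to apply Skorokhod's theorem to the initial values and to solve \eqref{MRE} from them. The use of \eqref{key} is a quantitative form of the familiar passage from weak to strong convergence through an energy equation, e.g., \cite{Bal04}.

\subsubsection{Well-posedness and invariant measures}

From \cite{AJPS25} we keep the subtraction of the stochastic convolution, the energy estimate for the remainder, and the Krylov--Bogoliubov argument. The local theory there also covers the critical exponent $\gamma=d/2$, which the theorem does not require. For $\gamma>d/2$, an elementary bound on Fourier coefficients lets one contraction give existence, uniqueness, and continuous dependence.

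No result of \cite{AJPS25} is assumed. Beyond basic analysis, \S\S2--4 use only one-dimensional stochastic calculus and the theorems of Prokhorov, Skorokhod, and Krylov--Bogoliubov. They do not depend on \S5.

\subsubsection{The limit measure}

As in \cite{KS12} and \cite{AJPS25}, infinite dimensionality comes from the Casimir invariants. We first derive an identity for $\mu_0$ itself and then insert test functions into it. This removes the local times used in those works. Krylov's estimate is replaced by a short consequence of Brenier's theorem.

\section{Path-wise well-posedness}

In this section $\kappa>0$ is fixed. Let $V^s$, $s\in\R$, be the space of mean-zero divergence-free fields with finite norm
\[
\|f\|_s^2=\|(-\Delta)^{s/2}f\|_{L^2}^2=\sum_j\lambda_j^s(f,e_j)^2 .
\]
Thus $V^0=H$ and $V^1=V$, and $\langle\cdot,\cdot\rangle$ denotes the pairing of $V^{-1}$ with $V$. The norms increase with $s$, and H\"older's inequality gives
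\begin{equation}\label{interp}
\|f\|_s\leq\|f\|^{1-s}\|f\|_1^s,\qquad 0\leq s\leq1.
\end{equation}
We give $\X_T=C([0,T];H)\cap L^2(0,T;V)$ the sum of its two norms.

\subsection{The nonlinear term}

Let $\Pi$ be the Leray projection, and let $\nabla\cdot(f\otimes g)=\sum_i\partial_i(f_ig)$. We set
\[
K(f,g)=(-\Delta)^{-\gamma}\Pi\nabla\cdot(f\otimes g),\qquad u=U(B)=K(B,B),\qquad N(B)=\nabla\cdot(B\otimes u-u\otimes B).
\]
The field $N(B)$ is divergence-free, since the tensor is antisymmetric. The system \eqref{MRE} reads
\begin{equation}\label{SDE}
B(t)=B(0)+\int_0^t\big(\kappa\Delta B+N(B)\big)ds+\sqrt\kappa\,\zeta(t)\quad\text{in}\ V^{-1}.
\end{equation}
Since $2\gamma>d$, we can fix $\theta\in(0,1)$ with $2\gamma+\theta>d+1$.

\begin{lem}[Nonlinear estimates]\label{lem:N}
For $B\in V$, we have $u=U(B)\in V^\gamma$ and
\begin{equation}\label{N1}
\|N(B)\|_{-1}\leq C\|u\|_\gamma\|B\|,\qquad\langle N(B),B\rangle=-\|u\|_\gamma^2 .
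\end{equation}
If $B$ and $\tilde B$ have norm at most $R$ in $\X_\tau$, then
\begin{equation}\label{N2}
\|N(B)-N(\tilde B)\|_{L^2(0,\tau;V^{-1})}\leq C\tau^{\frac{1-\theta}{2}}R^2\|B-\tilde B\|_{\X_\tau}.
\end{equation}
The constants depend only on $d$, $\gamma$, and $\theta$.
\end{lem}

\begin{proof}
As $B\cdot\nabla B\in L^1$, we have $\hat u_k=O(|k|^{-2\gamma})$, and so $u\in V^\gamma$. By the Cauchy--Schwarz inequality, $\|u\|_{L^\infty}\leq\sum_k|\hat u_k|\leq C\|u\|_\gamma$. This gives the bound in \eqref{N1}. The Fourier series of $u$ converges uniformly and $|B|^2\in W^{1,1}$, so
\[
\langle N(B),B\rangle=-\int_{\T^d}u\cdot(B\cdot\nabla B)\,dx+\frac12\int_{\T^d}u\cdot\nabla|B|^2dx=-\|u\|_\gamma^2+0 .
\]

Let $f,g\in V$. From $|k|^\theta\leq|l|^\theta+|k-l|^\theta$ and the Cauchy--Schwarz inequality,
\[
|k|^\theta\big|\widehat{(f\otimes g)}_k\big|\leq\sum_l\big(|l|^\theta+|k-l|^\theta\big)|\hat f_l||\hat g_{k-l}|\leq C\big(\|f\|_\theta\|g\|+\|f\|\|g\|_\theta\big).
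\]
Since $\sum_{k\neq0}|k|^{1-2\gamma-\theta}<\infty$, the same bound holds for $\|K(f,g)\|_{L^\infty}$. Hence the trilinear map $S(f,g,h)=\nabla\cdot(h\otimes K(f,g)-K(f,g)\otimes h)$ satisfies
\[
\|S(f,g,h)\|_{-1}\leq C\big(\|f\|_\theta\|g\|+\|f\|\|g\|_\theta\big)\|h\|.
\]
By \eqref{interp} and H\"older's inequality, $\|f\|_{L^2(0,\tau;V^\theta)}\leq\tau^{(1-\theta)/2}\|f\|_{\X_\tau}$. Now \eqref{N2} follows from $N(B)=S(B,B,B)$ by changing one argument at a time.
\end{proof}

\subsection{The deterministic problem}

For $\xi\in H$ and $f\in L^2(0,\tau;V^{-1})$, the linear problem $\partial_tv=\kappa\Delta v+f$, $v(0)=\xi$, is solved coordinate by coordinate. The coordinates $v_j=(v,e_j)$ obey $(v_j^2)'+\kappa\lambda_jv_j^2\leq f_j^2/(\kappa\lambda_j)$. Integrating and summing, we see that the unique solution $v=\Gamma(\xi,f)$ lies in $\X_\tau$, and
\begin{equation}\label{lin}
\|v\|_{\X_\tau}\leq L\big(\|\xi\|+\|f\|_{L^2(0,\tau;V^{-1})}\big),\qquad\frac12\frac{d}{dt}\|v\|^2+\kappa\|v\|_1^2=\langle f,v\rangle,
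\end{equation}
where $L=L(\kappa)\geq1$ is independent of $\tau$.

\begin{prop}\label{prop:det}
For $T>0$, $\xi\in H$, and $Z\in\X_T$, the problem
\begin{equation}\label{veq}
\partial_tv=\kappa\Delta v+N(v+Z),\qquad v(0)=\xi,
\end{equation}
has a unique solution $v\in\X_T$. The map $(\xi,Z)\mapsto v$ is continuous from $H\times\X_T$ to $\X_T$.
\end{prop}

\begin{proof}
Suppose that $\|\xi\|\leq r$ and $\|Z\|_{\X_T}\leq r$. Let $v$ be a solution on $[0,T']$, $T'\leq T$, and put $B=v+Z$. By \eqref{lin} and \eqref{N1},
\[
\frac12\frac{d}{dt}\|v\|^2+\kappa\|v\|_1^2=\langle N(B),B-Z\rangle\leq-\|u\|_\gamma^2+C\|u\|_\gamma\|B\|\|Z\|_1\leq C\|Z\|_1^2\big(\|v\|^2+r^2\big).
\]
Gr\"onwall's inequality gives $\|v\|_{\X_{T'}}\leq R$ for some $R=R(r,\kappa)\geq r$.

Choose $\tau$ so that $LC\tau^{(1-\theta)/2}(3LR)^2\leq1/3$, with $C$ from \eqref{N2}. Consider a subinterval $[t_0,t_1]$ of $[0,T]$ of length at most $\tau$, write $\X$ for the corresponding space, and take a datum $\eta$ at $t_0$ with $\|\eta\|\leq R$. By \eqref{lin}, \eqref{N2}, and $N(0)=0$, the map $v\mapsto\Gamma(\eta,N(v+Z))$ sends the ball of radius $2LR$ in $\X$ into itself and has Lipschitz constant at most $1/3$ there. The a priori bound lets us restart from the end value of its fixed point, and we reach $T$ in finitely many steps.

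If $\tilde v$ is a solution with data $(\tilde\xi,\tilde Z)$, also of norm at most $r$, then on each step
\[
\|v-\tilde v\|_{\X}\leq L\|v(t_0)-\tilde v(t_0)\|+\tfrac13\big(\|v-\tilde v\|_{\X}+\|Z-\tilde Z\|_{\X_T}\big).
\]
Iteration gives uniqueness and Lipschitz dependence on bounded sets of data.
\end{proof}

\subsection{The stochastic problem}

Let the $\beta_j$ be independent Brownian motions with respect to a filtration $\mathcal{G}_t$ satisfying the usual conditions. A \emph{solution} of \eqref{MRE} is an adapted process which, almost surely, belongs to every $\X_T$ and satisfies \eqref{SDE}. We denote the dissipation by
\[
D_\kappa(B)=\kappa\|B\|_1^2+\|U(B)\|_\gamma^2\in[0,\infty],\qquad B\in H.
\]
The Fourier coefficients of $B$ and of $U(B)$ are continuous functions of $B\in H$. Both terms of $D_\kappa$ are therefore lower semicontinuous on $H$.

\begin{prop}[Well-posedness and the energy identity]\label{prop:wp}
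Each $\mathcal{G}_0$-measurable $H$-valued datum $\xi$ gives a unique solution $B(t)=B(t;\xi)$. The solutions define a Feller Markov semigroup $P_t$ on $H$, and
\begin{equation}\label{energy}
\|B(t)\|^2+2\int_0^tD_\kappa(B)\,ds=\|\xi\|^2+\kappa\sC_0t+2\sqrt\kappa\,M(t),
\end{equation}
where $M$ is a continuous local martingale with $M(0)=0$ and $d\langle M\rangle\leq\sC_0\|B\|^2dt$.
\end{prop}

\begin{proof}
Put $z_j(t)=\sqrt\kappa\,b_j\int_0^te^{-\kappa\lambda_j(t-s)}d\beta_j(s)$. Integration by parts gives $\sup_{[0,T]}|z_j|\leq2\sqrt\kappa|b_j|\sup_{[0,T]}|\beta_j|$, and It\^o's isometry gives $\lambda_j\E z_j(t)^2\leq b_j^2/2$. Hence
\[
\E\sum_j\Big(\sup_{[0,T]}z_j^2+\lambda_j\int_0^Tz_j^2\,dt\Big)<\infty .
\]
So $Z=\sum_jz_je_j$ converges in every $\X_T$ a.s., is adapted, and solves \eqref{SDE} with $N$ omitted and $Z(0)=0$. It follows that $B$ solves \eqref{SDE} if and only if $v=B-Z$ solves \eqref{veq}. By Proposition \ref{prop:det}, $B$ exists, is unique, and $B|_{[0,t]}$ is a continuous function of $(\xi,Z|_{[0,t]})$. This gives adaptedness and the Feller property. The Markov property follows from uniqueness, because $B(s+\cdot)$ is the solution with datum $B(s)$ and noise $\zeta(s+\cdot)-\zeta(s)$, and this noise is independent of $\mathcal{G}_s$.

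Let $f=\kappa\Delta B+N(B)$, which lies in $L^2(0,T;V^{-1})$ a.s. It\^o's formula for the real process $x_j=(B,e_j)$ reads
\[
d(x_j^2)=(2x_jf_j+\kappa b_j^2)\,dt+2\sqrt\kappa\,b_jx_j\,d\beta_j .
\]
We may sum over $j$, since $\sum_j|x_jf_j|\leq\|B\|_1\|f\|_{-1}$ and $\sum_jb_j^2x_j^2\leq\sC_0\|B\|^2$ are a.s.\ integrable on $[0,T]$. As $\langle f,B\rangle=-D_\kappa(B)$ by \eqref{N1}, we obtain \eqref{energy} with $M=\sum_jb_j\int_0^\cdot x_jd\beta_j$.
\end{proof}

\section{Invariant measures}

We derive the one bound on invariant measures that the limit requires. The first lemma is a standard truncation argument, which avoids assuming any moments in advance.

\begin{lem}\label{lem:trunc}
Let $g:H\to[0,\infty]$ and $h:H\to[0,\infty)$ be Borel functions such that $\E\int_0^tg(B(s;\xi))ds\leq h(\xi)+ct$ for all $\xi\in H$ and $t>0$. Then $\int g\,d\mu\leq c$ for every invariant measure $\mu$.
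\end{lem}

\begin{proof}
For $R>0$, invariance gives
\[
\int(g\wedge R)\,d\mu=\int\frac1t\int_0^tP_s(g\wedge R)\,ds\,d\mu\leq\int R\wedge\Big(\frac ht+c\Big)d\mu .
\]
Let $t\to\infty$ by dominated convergence, and then $R\to\infty$.
\end{proof}

\begin{prop}[Energy bound]\label{prop:inv}
For every $\kappa>0$ there is an invariant measure. Every invariant measure $\mu_\kappa$ satisfies
\begin{equation}\label{bal}
\int\|B\|_1^2\,\mu_\kappa(dB)\leq\frac{\sC_0}{2},\qquad\int\|U(B)\|_\gamma^2\,\mu_\kappa(dB)\leq\frac{\kappa\sC_0}{2}.
\end{equation}
\end{prop}

\begin{proof}
For deterministic $\xi\in H$, we stop $M$ in \eqref{energy}, take the mean, and remove the stopping by monotone convergence. This gives
\[
2\,\E\int_0^tD_\kappa(B(s;\xi))\,ds\leq\|\xi\|^2+\kappa\sC_0t,
\]
and \eqref{bal} follows from Lemma \ref{lem:trunc}. For $\xi=0$, the same inequality shows that $\|\cdot\|_1^2$ has mean at most $\sC_0/2$ under each average $t^{-1}\int_0^t\mathcal{D}(B(s;0))ds$. Balls of $V$ are compact in $H$, so these averages are tight and have a weak limit point as $t\to\infty$. By the Krylov--Bogoliubov theorem \cite[Theorem 3.1.1]{DZ96}, such a limit point is invariant for the Feller semigroup $P_t$.
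\end{proof}

\section{The non-resistive limit}

We show that stationary solutions barely move when $\kappa$ is small, and deduce Theorem \ref{thm:main}.

\subsection{The displacement estimate}

\begin{lem}[Displacement of stationary solutions]\label{lem:disp}
Let $0<\kappa\leq1$, let $B_\kappa$ be a solution whose initial law is invariant, and put $w(t)=B_\kappa(t)-B_\kappa(0)$. Then, for $T>0$ and $0<\varepsilon<1$,
\[
\E\sup_{t\leq T}\|w(t)\|\leq C\kappa^{1/4},\qquad\E\|w\|_{L^2(0,T;V^{1-\varepsilon})}\leq C\kappa^{\varepsilon/4},
\]
where $C$ depends only on $d$, $\gamma$, $\sC_0$, and $T$.
\end{lem}

\begin{proof}
Let $u_\kappa=U(B_\kappa)$. By \eqref{bal}, $\E\|B_\kappa(t)\|_1^2\leq C$ and $\E\|u_\kappa(t)\|_\gamma^2\leq C\kappa$ for every $t$. Doob's inequality then gives $\E\sup_{t\leq T}(\|\zeta(t)\|^2+M(t)^2)\leq C$. By \eqref{SDE} and \eqref{N1},
\[
\delta:=\sup_{t\leq T}\|w(t)\|_{-1}\leq\int_0^T\big(\kappa\|B_\kappa\|_1+C\|u_\kappa\|_\gamma\|B_\kappa\|\big)dt+\sqrt\kappa\sup_{t\leq T}\|\zeta(t)\|,
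\]
so $\E\delta\leq C\sqrt\kappa$ by the Cauchy--Schwarz inequality. We insert \eqref{energy} into \eqref{key} and discard the dissipation:
\[
\sup_{t\leq T}\|w(t)\|^2\leq\kappa\sC_0T+2\sqrt\kappa\sup_{t\leq T}|M(t)|+2\delta\|B_\kappa(0)\|_1 .
\]
Taking square roots and then means, we find
\[
\E\sup_{t\leq T}\|w(t)\|\leq C\kappa^{1/4}+C(\E\delta)^{1/2}\big(\E\|B_\kappa(0)\|_1\big)^{1/2}\leq C\kappa^{1/4}.
\]
Finally, \eqref{interp} and H\"older's inequality in $t$ and in $\omega$ give
\[
\E\|w\|_{L^2(0,T;V^{1-\varepsilon})}\leq\big(\E\|w\|_{L^2(0,T;H)}\big)^\varepsilon\big(\E\|w\|_{L^2(0,T;V)}\big)^{1-\varepsilon}\leq C\kappa^{\varepsilon/4}.\qedhere
\]
\end{proof}

\subsection{Convergence to an equilibrium}

We recall two facts about probability measures on a Polish space \cite[\S\S11.5, 11.7]{Dud02}. A tight sequence has a weakly convergent subsequence (Prokhorov). A weakly convergent sequence is the sequence of laws of almost surely convergent random variables (Skorokhod).

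\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) is contained in Proposition \ref{prop:inv}. For (ii), consider the separable Fr\'echet space $V^{1-}=\bigcap_{s<1}V^s$. Closed balls of $V$ are compact in it, so the measures $\mu_\kappa$ are tight on $V^{1-}$ by \eqref{bal}. We choose a subsequence with $\kappa_n\leq2^{-n}$ along which they converge weakly to a measure $\mu_0$. The convergence then also holds on each $H^{1-\varepsilon}(\T^d)$. Take random variables $\xi_n$ and $B$ with laws $\mu_{\kappa_n}$ and $\mu_0$ such that
\begin{equation}\label{sko}
\xi_n\to B\quad\text{in}\ V^s\ \text{for all}\ s<1,\quad\text{a.s.}
\end{equation}

By lower semicontinuity, Fatou's lemma, and \eqref{bal},
\[
\E\|B\|_1^2\leq\frac{\sC_0}{2},\qquad\E\|U(B)\|_\gamma^2\leq\liminf_{n\to\infty}\frac{\kappa_n\sC_0}{2}=0 .
\]
Thus $B\in V$ and $\Pi(B\cdot\nabla B)=0$ a.s. The mean-zero field $B\cdot\nabla B\in L^1$ is then the gradient of a distribution $p$, which belongs to $W^{1,1}(\T^d)$ because its gradient is integrable. This is \eqref{MHS}.

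We take the product of the probability space with one carrying the Brownian motions $\beta_j$, and include all $\xi_n$ in $\mathcal{G}_0$. Let $B_{\kappa_n}$ be the solution with resistivity $\kappa_n$ and datum $\xi_n$. It is statistically stationary with law $\mu_{\kappa_n}$. Since $\kappa_n\leq2^{-n}$, Lemma \ref{lem:disp} gives
\[
\E\sum_{n=1}^\infty\Big(\sup_{t\leq T}\|B_{\kappa_n}(t)-\xi_n\|+\|B_{\kappa_n}-\xi_n\|_{L^2(0,T;V^{1-\varepsilon})}\Big)<\infty .
\]
Almost surely, the terms of this series tend to zero for all $T\in\mathbb{N}$ and all $\varepsilon\in\{1/2,1/3,\dots\}$. Together with \eqref{sko}, this proves \eqref{conv}.
\end{proof}

\begin{rem}[Hyper-resistivity]
Let $\alpha\geq1$ and replace $\kappa\Delta$ by $-\kappa(-\Delta)^\alpha$. The proof applies with $V^{\pm\alpha}$ in place of $V^{\pm1}$ and $\lambda_j^\alpha$ in place of $\lambda_j$ in the linear estimates. Lemma \ref{lem:N} remains valid because $\|\cdot\|_{-\alpha}\leq\|\cdot\|_{-1}$ and $\|\cdot\|_1\leq\|\cdot\|_\alpha$. The second bound of Lemma \ref{lem:disp} becomes $C\kappa^{\varepsilon/(4\alpha)}$ in $L^2(0,T;V^{\alpha-\varepsilon})$. This gives the convergence to an equilibrium in $H^\alpha$ stated in \cite[Theorem 5.16]{AJPS25}.
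\end{rem}

\section{Conserved quantities under the limit measure}

We prove Theorem \ref{thm:limit} by inserting suitable functionals into a single identity for $\mu_0$.

\subsection{A stationarity identity}

We call $F\in C^2(H)$ \emph{admissible} if
\begin{itemize}
\item[(a)] the second derivative $F''$ is bounded on $H$;
\item[(b)] the gradient $F'$ maps $H$ continuously into $V$, and $\|F'(B)\|_1\leq C(1+\|B\|)$;
\item[(c)] $\langle N(B),F'(B)\rangle=0$ for all $B\in V$.
\end{itemize}
For such $F$ and $B\in V$, we put
\[
\mathcal{L}F(B)=\langle\Delta B,F'(B)\rangle+\frac12\sum_jb_j^2F''(B)[e_j,e_j].
\]

\begin{prop}\label{prop:id}
If $F$ is admissible, then $\int\mathcal{L}F\,d\mu_0=0$.
\end{prop}

\begin{proof}
We first need a fourth moment. By \eqref{energy} and It\^o's formula, the drift of $\|B(t)\|^4$ is at most $\kappa(6\sC_0\|B\|^2-4\|B\|^4)\leq\kappa(6\sC_0^2-2\|B\|^4)$. Stopping and applying Lemma \ref{lem:trunc} as before, we get
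\begin{equation}\label{four}
\int\|B\|^4\mu_\kappa(dB)\leq3\sC_0^2 .
\end{equation}

Let $\pi_J$ be the projection onto the span of $e_1,\dots,e_J$. We apply the finite-dimensional It\^o formula to $F(\pi_JB_\kappa(t))$ for a stationary solution $B_\kappa$. The martingale part is square integrable by (b), so taking the mean gives
\[
\int\Big(\langle\kappa\Delta B+N(B),\pi_JF'(\pi_JB)\rangle+\frac\kappa2\sum_{j\leq J}b_j^2F''(\pi_JB)[e_j,e_j]\Big)\mu_\kappa(dB)=0 .
\]
The integrand is bounded by $C(1+\|B\|_1+\|U(B)\|_\gamma\|B\|)(1+\|B\|)$, which is integrable by \eqref{bal} and \eqref{four}. By (b) and (c), it tends to $\kappa\mathcal{L}F(B)$ as $J\to\infty$. Hence $\E\mathcal{L}F(\xi_n)=0$ for the variables in \eqref{sko}.

By (b), \eqref{sko}, and \eqref{four}, $F'(\xi_n)\to F'(B)$ strongly in $L^2(\Omega;V)$. By \eqref{bal} and \eqref{sko}, $\xi_n\to B$ weakly in that space. So the mean of the first term of $\mathcal{L}F(\xi_n)$ converges. The mean of the second converges by (a) and dominated convergence.
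\end{proof}

\subsection{Helicity and mean-square potential}

For $d=2$, let $\phi=\curl^{-1}B$ be the mean-zero function with $B=\nabla^\perp\phi=(-\partial_2\phi,\partial_1\phi)$. Then $\|\phi\|_{L^2}=\|B\|_{-1}$. For $B\in V$, a direct computation gives $\curl^{-1}N(B)=-u\cdot\nabla\phi$, and $\phi\in H^2(\T^2)$ is continuous. Therefore
\begin{equation}\label{cas}
\int_{\T^2}f'(\phi)\curl^{-1}N(B)\,dx=-\int_{\T^2}u\cdot\nabla f(\phi)\,dx=0,\qquad f\in C^1(\R).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:limit} (i)]
Let $d=3$. The helicity $\mathscr{H}(B)=(\curl^{-1}B,B)$ has gradient $2\curl^{-1}B$. It is admissible, because $N(B)=\nabla\times(u\times B)$ and $(u\times B)\cdot B=0$. We have $\mathcal{L}\mathscr{H}=\mathcal{C}_{-1/2}-2(\nabla\times B,B)$, and Proposition \ref{prop:id} gives the claim.

Let $d=2$. The functional $\mathscr{M}(B)=\|\phi\|_{L^2}^2$ has gradient $2(-\Delta)^{-1}B$ and is admissible by \eqref{cas}. Since $\mathcal{L}\mathscr{M}=\sC_{-1}-2\|B\|^2$, we get $\E\|B\|^2=\sC_{-1}/2$. Now take $\chi\in C_c^\infty(\R)$ with $\chi(0)=1$. For $\eta>0$, the functional $F_\eta=\int_0^{\mathscr{M}}\chi(r/\eta)dr$ is admissible, and
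\[
\mathcal{L}F_\eta=\chi\Big(\frac{\mathscr{M}}{\eta}\Big)\big(\sC_{-1}-2\|B\|^2\big)+\frac2\eta\chi'\Big(\frac{\mathscr{M}}{\eta}\Big)\sum_j\frac{b_j^2}{\lambda_j^2}(B,e_j)^2 .
\]
The sum is at most $\sC_0\mathscr{M}$, so the last term is bounded uniformly in $\eta$. As $\eta\to0$, $\mathcal{L}F_\eta(B)$ tends to $\sC_{-1}$ if $B=0$ and to $0$ otherwise. Dominated convergence gives $\sC_{-1}\mu_0(\{0\})=0$.
\end{proof}

\subsection{Casimir invariants}

The next lemma plays the role of Krylov's estimate; cf.\ \cite[A.9]{KS12}, \cite{BKR09}. The idea of testing with a transport potential comes from the transport proof of the isoperimetric inequality \cite[Chapter 6]{Vil03} and from Serre \cite{Ser18}.

We use the following theorem of Brenier and McCann \cite[Theorems 2.12 and 4.8]{Vil03}. If $G\subset\R^m$ is a non-empty bounded open set and the ball $\{|y|<r\}$ has the same volume, then there is a convex function $\Psi$ with $|\nabla\Psi|\leq r$ and $\det D^2\Psi=1$ a.e.\ in $G$. Here $D^2\Psi$ is the density of the absolutely continuous part of the distributional Hessian. Replacing $\Psi$ by the supremum of its tangent planes over $G$, we may assume that it is convex and $r$-Lipschitz on all of $\R^m$.

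\begin{lem}\label{lem:ac}
Let $\nu$ be a finite Borel measure on $\R^m$. Suppose that $\int\Delta\Phi\,d\nu\leq A\sup|\nabla\Phi|$ for a constant $A$ and all smooth convex Lipschitz functions $\Phi$. Then $\nu$ is absolutely continuous.
\end{lem}

\begin{proof}
Take $G$, $r$, and $\Psi$ as above. The distribution $\Delta\Psi$ is a non-negative measure, and $\Delta\Psi\geq m1_G$ by the arithmetic-geometric mean inequality. For a standard mollifier $\rho_\eta$, the choice $\Phi=\Psi*\rho_\eta$ gives $m\int1_G*\rho_\eta\,d\nu\leq Ar$. By Fatou's lemma, $m\nu(G)\leq Ar=C|G|^{1/m}$. Every bounded Lebesgue-null set lies in such sets $G$ of arbitrarily small volume, so it is $\nu$-null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit} (ii)]
Fix $m\in\mathbb{N}$. We define $\mathscr{C}:H\to\R^m$ by $\mathscr{C}_k(B)=\int_{\T^2}\sin(k\phi)dx$ for $1\leq k\leq m$. Since $\curl^{-1}:H\to L^3$ is bounded, $\mathscr{C}_k\in C^2(H)$, with
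\[
(\mathscr{C}_k'(B),h)=k\int_{\T^2}\cos(k\phi)\curl^{-1}h\,dx,\qquad\mathscr{C}_k''(B)[h,h]=-k^2\int_{\T^2}\sin(k\phi)(\curl^{-1}h)^2dx .
\]
Thus $\mathscr{C}$ and $\mathscr{C}_k''$ are bounded, and $\mathscr{C}_k':H\to V$ is bounded and Lipschitz. By \eqref{cas}, $\Phi\circ\mathscr{C}$ is admissible for every smooth $\Phi:\R^m\to\R$. The chain rule gives
\[
\mathcal{L}(\Phi\circ\mathscr{C})=\nabla\Phi(\mathscr{C})\cdot\mathcal{L}\mathscr{C}+\frac12\operatorname{tr}\big(\sigma D^2\Phi(\mathscr{C})\big),\qquad\sigma_{kl}=\sum_jb_j^2(\mathscr{C}_k',e_j)(\mathscr{C}_l',e_j).
\]
Let $\Lambda(B)\geq0$ be the least eigenvalue of $\sigma(B)$. For convex $\Phi$ we have $\operatorname{tr}(\sigma D^2\Phi)\geq\Lambda\Delta\Phi$, so Proposition \ref{prop:id} yields
\[
\int\Lambda\,\Delta\Phi(\mathscr{C})\,d\mu_0\leq2\sup|\nabla\Phi|\int|\mathcal{L}\mathscr{C}|\,d\mu_0 .
\]
The last integral is finite, because $|\mathcal{L}\mathscr{C}|\leq C(1+\|B\|_1)$. By Lemma \ref{lem:ac}, the image of the measure $\Lambda\mu_0$ under $\mathscr{C}$ is absolutely continuous.

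We claim that $\Lambda>0$ on $V\setminus\{0\}$. Suppose that $a\cdot\sigma(B)a=0$, and put $q(z)=\sum_kka_k\cos(kz)$. As all $b_j\neq0$, the function $q(\phi)$ is orthogonal to every $\curl^{-1}e_j$. These span a dense subspace of the mean-zero functions, so $q(\phi)$ is constant. Since $\phi$ is continuous and non-constant, the trigonometric polynomial $q$ is constant on an interval. Hence $a=0$, which proves the claim.

By part (i), $\Lambda>0$ holds $\mu_0$-a.e. The law of $\mathscr{C}$ under $\mu_0$ is therefore absolutely continuous. Given $Y\subset V$ of finite Hausdorff dimension, choose $m$ larger than that dimension. As $\mathscr{C}$ is Lipschitz, $\mathscr{C}(Y)$ is Lebesgue-null, and so $Y$ is $\mu_0$-null. Finally, the fields with finitely many Fourier modes form a countable union of finite-dimensional subspaces.
\end{proof}

\end{document}
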